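\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\I}[1]{\mathbf 1_{\{#1\}}}

\title{\bf Mean route lengths in invariant tree networks\\ and continuum percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

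\begin{document}
\maketitle

\begin{abstract}
We study invariant random trees which link the points of a planar Poisson process. Let $\rho(r)$ be the mean length of the route between two points at Euclidean distance $r$. Aldous [\emph{Electron.\ Commun.\ Probab.}, vol.~26, 2021] conjectured that, in every such tree, $\rho(r)$ is infinite for almost every large $r$. We show that the conjecture is false and determine exactly how far it fails: $\rho$ can be made finite at almost every large $r$ in a set $A$ if and only if $\int_A r\,dr<\infty$. The proof rests on a correspondence with continuum percolation. It also shows that the threshold in Aldous' theorem on points at distance at most $r$ is the critical radius of the Gilbert graph.
\end{abstract}

\section{Introduction}\label{sec:intro}

A tree is the cheapest kind of network that connects a set of points, but it forces some nearby points to communicate along long routes. For infinite trees with a translation invariant law, this was made quantitative by Benjamini, Lyons, Peres and Schramm \cite[Theorem~14.3]{BLPS}; see also \cite[Theorem~1]{Aldous}. In any random spanning tree of $\Z^2$ which is invariant under the automorphisms of the lattice, the length $D$ of the route between two neighbours satisfies $\bP(D\ge n)\ge 1/(8n)$. In particular, $\bE[D]=\infty$. A finite counterpart is the logarithmic lower bound of Alon, Karp, Peleg and West \cite{AKPW} on the average stretch of spanning trees of a grid.

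Aldous \cite{Aldous} asked what remains of this when the lattice is replaced by a Poisson process of unit intensity in the plane. The natural quantity is then the mean length $\rho(r)$ of the route between two points at distance $r$. It need not be infinite: in the Euclidean minimum spanning tree, $\rho(r)<\infty$ for small $r$. Aldous conjectured that there is a constant $r_0$ such that, in every invariant tree network,
\begin{equation}\label{eq:conj}
\rho(r)=\infty\qquad\text{for almost every } r\ge r_0 .
\end{equation}
He proved a weaker statement about the length $D_r$ of the route between two typical points at distance \emph{at most} $r$: there are constants $r_0$ and $\beta>0$ such that, in every invariant tree network,
\begin{equation}\label{eq:aldous}
\bP(D_r>t)\ge \beta r/t,\qquad r_0\le r\le t .
\end{equation}
His proof splits the tree at a centroid and uses a Peierls argument, and it requires $r_0$ to be large. Note that \eqref{eq:aldous} only says that $\rho$ is not integrable on $(0,r_0]$, and does not exclude that $\rho$ is finite everywhere. Aldous also warned that \eqref{eq:conj} might fail for artificial networks, designed to serve the distances in a sparse sequence of very short intervals, but he did not prove that such networks exist.

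In this paper we settle the question. Given a set $A$ of distances, join two Poisson points whenever their distance belongs to $A$. We show that the percolation of this graph decides whether a tree can serve the distances in $A$. If $A$ is bounded and the graph is supercritical, then in every invariant tree network $\rho$ is infinite on a subset of $A$ of positive measure. If the graph is subcritical, then some invariant tree network has $\rho<\infty$ almost everywhere on $A$. The difficulty in the second statement is planarity: the clusters are finite, but their edges may cross those of other clusters and form unbounded sets in the plane.

There are two main consequences. First, \eqref{eq:conj} is false, even for locally finite networks. However, it is true outside a thin set which depends on the network: the integral of $r\,dr$ over $\{r:\rho(r)<\infty\}$ is bounded by an absolute constant, and at large distances there is no other constraint than finiteness of this integral. Second, the infimum of the $r$ such that $\bE[D_r]=\infty$ in every network is the critical radius of the Gilbert graph.

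\medskip
\noindent\textbf{Plan of the paper.}\ Section~\ref{sec:prelim} defines the models and lists the standard tools that we use. The results are stated in Section~\ref{sec:results}. In Section~\ref{sec:super} we prove that percolation forces long routes, and in Section~\ref{sec:build} we construct the networks with short routes. Two estimates about percolation alone are proved in Sections~\ref{sec:area} and~\ref{sec:decay}.

\section{Notation, models and preliminaries}\label{sec:prelim}

We write $B(x,r)$ for the closed disc with centre $x$ and radius $r$, and $\Leb$ for the Lebesgue measure on $\R^2$. A Poisson process of intensity $\lambda$ on $\R^2$ is denoted by $\Pi_\lambda$, and $\Pi=\Pi_1$. Processes of different intensities are coupled in the usual way, so that they increase with $\lambda$ and have independent increments. The \emph{area} of a Borel set $A\subseteq(0,\infty)$ is
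\[
a(A):=\int_A 2\pi r\,dr=\Leb\{z\in\R^2:|z|\in A\}.
\]

\subsection{Tree networks and route lengths}

Following \cite{Aldous}, a \emph{tree network} on $\Pi$ is a countable tree $\cT$ whose vertices are points of the plane and include those of $\Pi$, and whose edges are line segments which meet only at common endpoints. Vertices outside $\Pi$ are allowed, and $\cT$ may depend on extra randomness. The network is \emph{stationary} if the law of $(\Pi,\cT)$ is invariant under translations, and \emph{invariant} if this law is invariant under all isometries. It is \emph{locally finite} if every bounded set meets finitely many edges.

For $x,y\in\Pi$, let $D(x,y)$ be the Euclidean length of the path from $x$ to $y$ in $\cT$. If $\cT$ is stationary and $0<a(A)<\infty$, we define a random variable $D_A$ by
\begin{equation}\label{eq:DA}
\bE\Bigg[\sum_{x\in\Pi\cap W}\ \sum_{y\in\Pi}\I{|x-y|\in A}\,f(D(x,y))\Bigg]=\Leb(W)\,a(A)\,\bE[f(D_A)],
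\end{equation}
for Borel sets $W\subseteq\R^2$ and $f\ge0$. Thus $D_r=D_{(0,r]}$. Disintegrating with respect to $|x-y|$ gives a function $\rho:(0,\infty)\to[0,\infty]$, defined almost everywhere, such that
\[
a(A)\,\bE[D_A]=\int_A\rho(r)\,2\pi r\,dr .
\]
A stationary network becomes invariant if we apply to $(\Pi,\cT)$ an independent uniform element of the orthogonal group. This changes neither $\rho$ nor the laws of the $D_A$, so it is enough to construct stationary networks.

\subsection{Distance graphs}

For a locally finite set $X\subset\R^2$, let $G_A(X)$ be the graph on $X$ in which $x$ and $y$ are adjacent when $|x-y|\in A$. We write $C_A(x;X)$ for the cluster of $x$ in $G_A(X\cup\{x\})$, and
\[
\cN_A(X):=\{z\in\R^2:|z-x|\in A\text{ for some }x\in X\}.
\]
The subscript $A$ is omitted when it is clear. The \emph{critical intensity} of $A$ is
\[
\lambda_c(A):=\inf\{\lambda>0:\bP(C_A(0;\Pi_\lambda)\text{ is infinite})>0\}.
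\]
The expected number of self-avoiding paths with $n$ steps from $0$ is at most $(\lambda a(A))^n$, so that $\lambda_c(A)\ge1/a(A)$. By the Mecke formula and ergodicity, $G_A(\Pi_\lambda)$ almost surely has an infinite cluster if $\lambda>\lambda_c(A)$, and has none if $\lambda<\lambda_c(A)$. For $A=(0,r]$ we obtain the Gilbert graph. By scaling, $\lambda_c((0,r])=(r_c/r)^2$, where $r_c\in(0,\infty)$ is its critical radius \cite{MR}.

\subsection{Tools}

We use the following facts about Poisson processes; see \cite[Chapters 4, 19 and 20]{LP}. The \emph{Mecke formula} states that $\bE\sum_{x\in\Pi_\lambda}f(x,\Pi_\lambda\setminus\{x\})=\lambda\int\bE f(x,\Pi_\lambda)\,dx$ for $f\ge0$, and similarly for pairs of distinct points. The \emph{Harris--FKG inequality} states that increasing events are positively correlated. The \emph{Margulis--Russo formula} states that, for an increasing event $E$ which depends on a bounded region,
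\[
\frac{d}{d\lambda}\bP(\Pi_\lambda\in E)=\bE\Leb\{z:\Pi_\lambda\notin E,\ \Pi_\lambda\cup\{z\}\in E\}.
\]

\noindent\textbf{Exploring a cluster.}\ If $S$ is a bounded Borel set, the cluster $C=C(x;\Pi_\lambda\cap S)$ can be found by revealing the neighbourhoods of its points in $S$, one after the other. So, given $C$, the restriction of $\Pi_\lambda$ to the complement of $S\cap\cN(C)$ is a Poisson process of intensity $\lambda$. The same applies to an exploration started from finitely many points.

\medskip
\noindent\textbf{Dependent percolation.}\ By a theorem of Liggett, Schonmann and Stacey \cite{LSS}, there is $p_0<1$ with the following property. Consider a bond percolation on $\Z^2$ in which two sets of bonds are independent whenever all distances between their midpoints exceed $24$. If every bond is open with probability larger than $p_0$, then the process dominates Bernoulli percolation of parameter $99/100$.

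\section{Main results}\label{sec:results}

\subsection{Bounded sets of distances}

Our first two results show that, for a bounded set $A$, the possible behaviour of $D_A$ changes at the percolation threshold.

\begin{thm}\label{thm:super}
Let $A$ be bounded with $\lambda_c(A)<1$. There is $c=c(A)>0$ such that, in every stationary tree network,
\[
\bP(D_A\ge t)\ge c/t,\qquad t\ge1 .
\]
Moreover, $\rho=\infty$ on a subset of $A$ of positive measure.
\end{thm}

\begin{thm}\label{thm:sub}
Suppose that $a(A)>0$ and that one of the following holds:
\begin{enumerate}[a)]
\item $A$ is bounded and $\lambda_c(A)>1$;
\item $a(A)<1$ and $\int_Ar^k\,dr<\infty$ for every $k\ge1$.
\end{enumerate}
Then there is a locally finite invariant tree network, with finite mean length per unit area, in which all the moments of $D_A$ are finite.
\end{thm}

Taking $A=(0,r]$ identifies the threshold in Aldous' theorem.

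\begin{cor}\label{cor:rc}
If $r>r_c$, then $\bE[D_r]=\infty$ in every invariant tree network. If $r<r_c$, then $\bE[D_r]<\infty$ in some invariant tree network.
\end{cor}

\subsection{Large distances and Aldous' conjecture}

A union of sufficiently short open intervals around the positive rationals satisfies $\int_Ae^r\,2\pi r\,dr<1$, hence condition b) above. This disproves \eqref{eq:conj}.

\begin{cor}\label{cor:false}
There is a locally finite invariant tree network in which $\rho(r)<\infty$ for almost every $r$ in a dense open subset of $(0,\infty)$.
\end{cor}

The next two theorems describe how large the set of exceptions can be.

\begin{thm}\label{thm:area}
There is an absolute constant $K$ such that, in every stationary tree network,
\[
a(\{r:\rho(r)<\infty\})\le K .
\]
\end{thm}

\begin{thm}\label{thm:exist}
Suppose that $\lambda_c(A)>1$, which is the case if $a(A)<1$. Then there is an invariant tree network in which $\rho(r)<\infty$ for almost every $r\in A$.
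\end{thm}

A set of finite area has area less than $1$ once a bounded part is removed. So we obtain the corrected form of the conjecture.

\begin{cor}\label{cor:iff}
For a Borel set $A\subseteq(0,\infty)$, the following are equivalent:
\begin{enumerate}[a)]
\item there are an invariant tree network and $r_0<\infty$ such that $\rho(r)<\infty$ for almost every $r\in A\cap[r_0,\infty)$;
\item $\int_Ar\,dr<\infty$.
\end{enumerate}
\end{cor}

\noindent\textbf{Remarks.}
\textbf{i.}\ The proofs of Theorems~\ref{thm:super} and~\ref{thm:area} do not use that the edges of the network do not cross. These results therefore hold even if overpasses are allowed.

\textbf{ii.}\ The constant in Theorem~\ref{thm:super} depends on $A$, whereas \eqref{eq:aldous} is uniform in large $r$. For the second part of Corollary~\ref{cor:rc} one may also use the minimum spanning tree, as is done for small $r$ in \cite{Aldous}.

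\textbf{iii.}\ The network that we build for Theorem~\ref{thm:exist} is not claimed to be locally finite. We do not know which sets of finite area can be served by locally finite networks beyond those in Theorem~\ref{thm:sub}. We also leave open the critical case $\lambda_c(A)=1$ and the best value of $K$.

\section{Long routes in the supercritical case}\label{sec:super}

In this section we fix $A\subseteq(0,M]$ and intensities
\[
\lambda_c(A)<\lambda_0<\lambda<\lambda'<1 .
\]
The processes of intensity less than one are obtained by thinning $\Pi$ independently of the network. Let $F_N(x)$ be the event that $C(x;\Pi_\lambda)$ contains a point at distance at least $N$ from $x$.

\subsection{An overview of the proof}

Long routes come from cycles, by a continuum version of the planar argument in \cite{BLPS}.

\begin{lem}\label{lem:wind}
Let $x_0,x_1,\dots,x_j=x_0$ be points of $\Pi$ of norm at least $t>0$. Suppose that the closed polygon through them avoids $0$ and has a nonzero winding number around $0$. Then, in any tree network, $D(x_i,x_{i+1})\ge t$ for some $i$.
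\end{lem}

\begin{proof}
Otherwise, the route and the segment from $x_i$ to $x_{i+1}$ both lie in the open disc of radius $t$ around $x_i$, which does not contain $0$. So the concatenation of the routes has the same winding number as the polygon. But a closed walk in a tree traverses each edge equally often in both directions, so its winding number is zero.
\end{proof}

We thus need many cycles of $G_A(\Pi)$ around the origin. They are provided by the following estimate, which says that two large clusters are joined at their own scale after a small increase of the intensity. It is proved in Sections~\ref{sec:local} to~\ref{sec:glue}.

\begin{prop}\label{prop:glue}
As $N\to\infty$, uniformly in $x,y$ such that $N/2\le|x-y|\le2N$,
\[
\bP\big(F_N(x),\ F_N(y),\ y\notin C(x;(\Pi\cap B(x,10N))\cup\{y\})\big)\to0 .
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Let $k$ be large and $N$ much larger than $k$ and $M$. A \emph{hub} of $z\in\Z^2$ is a point $x\in\Pi_\lambda\cap B(Nz,k)$ for which $F_N(x)$ occurs. The \emph{disc} of a bond $\{z,z'\}$ of $\Z^2$ is $B(N(z+z')/2,12N)$. Call the bond \emph{open} if both $z$ and $z'$ have a hub, and every hub of $z$ is joined to every hub of $z'$ by a path of $G_A(\Pi)$ inside its disc. This event only depends on the points in the disc.

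The probability that $z$ has no hub is at most the probability that $B(Nz,k)$ meets no infinite cluster of $G_A(\Pi_\lambda)$. This tends to $0$ as $k\to\infty$, uniformly in $N$. If two hubs $x$ and $y$ of $z$ and $z'$ are not joined in the disc, then $F_N(x)$ occurs without the point $y$, and conversely. So, for fixed $k$, the Mecke formula and Proposition~\ref{prop:glue} show that the expected number of such pairs tends to $0$ as $N\to\infty$. We may therefore fix $k$ and $N$ such that
\begin{equation}\label{eq:open}
\bP(\text{a given bond is open})>p_0 .
\end{equation}
The open bonds then dominate Bernoulli percolation of parameter $99/100$.

Let $m>12$ and $t=(m-12)N$. Consider the bonds whose ends both lie in the annulus $\{m\le\|z\|_\infty\le2m\}$. Their discs lie in $\{t\le|x|\le4mN\}$. Call such a bond \emph{long} if its disc contains an edge $\{x,y\}$ of $G_A(\Pi)$ with $D(x,y)\ge t$. Suppose that an open circuit of the annulus surrounds the origin. Choosing one hub for each of its vertices and joining consecutive hubs gives a closed walk in $G_A(\Pi)$. Since the discs are convex and avoid $0$, this walk has the same winding number as the circuit. By Lemma~\ref{lem:wind}, the circuit contains a long bond.

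By planar duality, some self-avoiding dual path crosses the annulus through bonds which are all closed or long. It starts in $[-m,m]^2$ and has at least $m$ steps. The probability that some self-avoiding dual path with $m$ steps starting in $[-m,m]^2$ crosses at least $m/2$ closed bonds is at most
\[
4m^2\cdot4^m\cdot2^m\cdot100^{-m/2},
\]
which tends to $0$. So, for large $m$, with probability at least $1/2$ there are at least $m/2$ long bonds. A point of the plane lies in the discs of at most $\kappa$ bonds, where $\kappa$ is an absolute constant. Taking $W=B(0,4mN)$ in \eqref{eq:DA}, we obtain
\[
16\pi m^2N^2\,a(A)\,\bP\big(D_A\ge(m-12)N\big)\ge\frac m{4\kappa}.
\]
The first claim follows by monotonicity in $t$.

For the second claim, suppose that $\rho<\infty$ almost everywhere on $A$, and let $A_j=\{r\in A:\rho(r)\le j\}$. The graphs $G_{A_j}(\Pi)$ and $G_A(\Pi)$ agree on a given disc with probability tending to one. So, for large $j$, \eqref{eq:open} still holds when $A$ is replaced by $A_j$, with the same $k$ and $N$. The rest of the argument only used \eqref{eq:open}, and it gives $\bE[D_{A_j}]=\infty$. This is absurd, since $\bE[D_{A_j}]\le j$.
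\end{proof}

Theorem~\ref{thm:area} requires one more ingredient, whose proof is postponed to Section~\ref{sec:area}.

\begin{prop}\label{prop:area}
There is an absolute constant $K$ such that $\lambda_c(A')\le1/2$ for every Borel set $A'\subseteq(0,\infty)$ with $a(A')>K$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
If $a(\{\rho<\infty\})>K$, then the bounded set $\{r\le j:\rho(r)\le j\}$ has area larger than $K$ for some $j$. By Proposition~\ref{prop:area} and Theorem~\ref{thm:super}, $\rho$ is infinite on a part of this set, a contradiction.
\end{proof}

\subsection{Local connections}\label{sec:local}

The set $A$ is only assumed to be measurable, so we first check that nearby points can be joined. Note that $a(A)>0$ since $\lambda_c(A)<\infty$.

\begin{lem}\label{lem:local}
For all $\epsilon,\eta,k>0$ there are $c>0$ and $\ell<\infty$ such that the following hold for every $u\in\R^2$, with $\Gamma=C(u;\Pi_\epsilon\cap B(u,\ell))$.
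\begin{enumerate}[i)]
\item $\bP(v\in\cN(\Gamma))\ge c$ for every $v\in B(u,k+M)$.
\item $\bP\big(\Leb(B(u,k)\setminus\cN(\Gamma))\le\eta\big)\ge c$.
\end{enumerate}
\end{lem}

\begin{proof}
i) Let $g(z)=\I{|z|\in A}$. The function $g*g$ is continuous and positive at $0$. So, for some $j$, the $2j$-fold convolution $h$ of $g$ is continuous and positive on $B(0,k+M)$. Let $\ell=2jM$. The probability that $\Pi_\epsilon\cap B(u,\ell)$ consists of $2j-1$ points which form a path from $u$ to $v$ is at least $e^{-\epsilon\pi\ell^2}\epsilon^{2j-1}h(v-u)/(2j-1)!$.

ii) Split $\Pi_\epsilon$ into two independent halves. Given that the first half has $m$ points in $B(u,k+M)$, the part of $B(u,k)$ which is adjacent to none of them has expected measure
\[
\pi k^2\Big(1-\frac{a(A)}{\pi(k+M)^2}\Big)^m .
\]
For large $m$, this measure is thus at most $\eta$ with positive probability. By i) and the Harris--FKG inequality, the second half joins all these $m$ points to $u$, inside a fixed disc, with probability bounded below.
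\end{proof}

\subsection{Steering a cluster along a corridor}

The next lemma adapts the seeds and the sprinkling of Grimmett and Marstrand \cite{GM}. Rotation invariance makes the steering simple.

\begin{lem}\label{lem:steer}
Let $\delta\in(0,1)$, let $e$ be a unit vector, and let $S$ be the closed $\delta N$-neighbourhood of the segment $[0,5Ne]$. Then, as $N\to\infty$,
\[
\bP\big(F_N(0),\ C(0;\Pi_{\lambda'}\cap S)\cap B(5Ne,\delta N)=\varnothing\big)\to0 .
\]
\end{lem}

\begin{proof}
Fix an integer $J$, depending only on $\delta$, such that $n:=5N/(3J)\le\delta N/10$. Let $\epsilon=(\lambda'-\lambda)/J$. For $0\le j\le J$, set $w_j=3jne$ and $C_j=C(0;\Pi_{\lambda+j\epsilon}\cap S)$, and let
\[
E_j:=\{\diam C_j\ge4n,\ C_j\cap B(w_j,n)\ne\varnothing\}.
\]
For large $N$ we have $F_N(0)\subseteq E_0$, and $w_J=5Ne$. So it suffices to prove that for every $\eta\in(0,1)$ and all large $N$,
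\begin{equation}\label{eq:step}
\bP(E_j\setminus E_{j+1})\le\eta^{\epsilon},\qquad 0\le j<J .
\end{equation}
Fix a possible value $C$ of $C_j$ on $E_j$, and write $T=B(w_{j+1},n)$.

\medskip
\noindent\textsc{A fresh process reaches the target.}\ We claim that, with probability at least $1-\eta$, an independent Poisson process of intensity $\lambda$ contains a path in $S$ from $\cN(C)$ to $T$. Write this process as the union of independent processes $X$ and $Y$ of intensities $\lambda_0$ and $\lambda-\lambda_0$. Choose $k$ such that a disc of radius $k$ meets an infinite cluster of $G_A(X)$ with probability at least $1-(\eta/3)^{100}$. Let $c$ and $\ell$ be given by Lemma~\ref{lem:local} for the parameters $\lambda-\lambda_0$, $\eta/3$ and $k$.

The set $C$ contains a path which starts in $B(w_j,n)$ and moves to distance at least $2n$ from its starting point, with steps of length at most $M$. So $C\cap B(w_j,2n)$ contains at least $n/(2\ell+M)$ points which are more than $2\ell$ apart. For large $N$, with probability at least $1-\eta/3$, the event in Lemma~\ref{lem:local}~ii) holds for $Y$ at one of these points. Condition on $Y$, and let $u$ be such a point and $\Gamma=C(u;Y\cap B(u,\ell))$. With probability at least $1-\eta/3$, every point of $X\cap B(u,k)$ is adjacent to $\Gamma$.

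Let $s=|u-w_{j+1}|\in[n,5n]$. Divide the annulus $\{z:s\le|z-u|\le s+M\}$ into $100$ congruent sectors. For each of them, consider the increasing event that $X\cap B(u,s+M)$ contains a path from $B(u,k)$ to the sector. These events have the same probability, and their union has probability at least $1-(\eta/3)^{100}$. By the Harris--FKG inequality, each has probability at least $1-\eta/3$. For large $N$, the sector which contains $w_{j+1}$ lies in $T$, and both $B(u,s+M)$ and $B(u,\ell)$ lie in $S$. The claim follows.

\medskip
\noindent\textsc{Sprinkling.}\ Condition on $C_j=C$. The restriction $\Xi$ of $\Pi_{\lambda+j\epsilon}$ to $S\setminus\cN(C)$ is a Poisson process. Let
\[
U:=\{z\in S\cap\cN(C):C(z;\Xi)\cap T\ne\varnothing\}.
\]
Complete $\Xi$ into a Poisson process on $S$ of intensity $\lambda+j\epsilon\in[\lambda,1]$ by adding independent points in $S\cap\cN(C)$. If the completed process contains a path from $\cN(C)$ to $T$, then the last point of this path in $\cN(C)$ belongs to $U$. So the claim implies that $\bE[e^{-\Leb(U)}]\le\eta$. On the other hand, $E_{j+1}$ occurs as soon as $\Pi_{\lambda+(j+1)\epsilon}\setminus\Pi_{\lambda+j\epsilon}$ has a point in $U$. By Jensen's inequality, this fails with probability $\bE[e^{-\epsilon\Leb(U)}]\le\eta^\epsilon$, which proves \eqref{eq:step}.
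\end{proof}

\subsection{Joining two clusters: Proof of Proposition~\ref{prop:glue}}\label{sec:glue}

By isometry invariance we may take $x=0$ and $y=(d,0)$ with $N/2\le d\le2N$. Fix $m\ge1$ and $m$ distinct angles in $[\pi/6,\pi/4]$. Draw segments of length $5N$ from $x$ at these angles, and one segment of length $5N$ vertically upwards from $y$. The latter crosses the others at points $z_1,\dots,z_m$. The distances between these points, and from them to the ends of the segments, are bounded below by a positive multiple of $N$. We can therefore choose $\delta$, depending only on the angles, such that the vertical corridor of Lemma~\ref{lem:steer} cuts across the other $m$ corridors in parallelograms which are at least $\delta N$ apart, and at distance more than $\delta N$ from the ends of the segments.

Apply Lemma~\ref{lem:steer} to the $m+1$ corridors. On $F_N(x)\cap F_N(y)$, outside an event whose probability tends to $0$ uniformly in $d$, each corridor is traversed by a path through points of $\Pi_{\lambda'}$ which starts from $x$ or $y$, respectively. In each parallelogram, two of these paths join the two pairs of opposite sides, so they cross. Since edges have length at most $M$, we obtain points $u_i$ joined to $x$ and $v_i$ joined to $y$, within distance $M$ of the $i$-th parallelogram, such that $|u_i-v_i|\le M$.

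By Lemma~\ref{lem:local}~i), the process $\Pi\setminus\Pi_{\lambda'}$ joins $u_i$ to $v_i$ inside $B(u_i,\ell)$ with probability at least $c$, where $c$ and $\ell$ do not depend on $m$ or $N$. For large $N$ these discs are disjoint, and all the points that we have used lie in $B(x,10N)$. So the probability in Proposition~\ref{prop:glue} is at most $(1-c)^m+o(1)$. Letting $m\to\infty$ completes the proof.\qed

\section{Building networks with short routes}\label{sec:build}

We now construct disjoint trees in the plane which span prescribed finite subsets of $\Pi$. For finitely many points, one can draw such trees with a polynomial number of bends, as in the work of Pach and Wenger \cite{PW}. We need a stationary version of this, in which the complexity of the drawing has finite moments. All the families below are jointly stationary with $\Pi$, and all random choices are made independently.

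\subsection{Tame families}

A \emph{rectilinear tree} is a finite tree drawn in the plane without crossings, with at least one edge and with horizontal and vertical edges only. Its \emph{size} $\sigma$ is its number of edges plus its total length. Unless stated otherwise, the size of any other compact set is $1$ plus its diameter. In all cases $\sigma\ge1+\diam$. A stationary countable family of compact sets is \emph{tame} if the total size of the members which meet $[0,1]^2$ has finite moments of all orders. A tame family is locally finite, and the union of two tame families is tame.

\begin{lem}\label{lem:tame}
Let $\cF$ be tame and $b\ge1$. For $F\in\cF$, let $W(F)$ be the total size of the members of $\cF$ which meet $F$. Let $\cG$ be a family which is jointly stationary with $\cF$. Suppose that there is an injection $G\mapsto F_G$ from $\cG$ to $\cF$ such that $G$ meets $F_G$ and $\sigma(G)\le bW(F_G)^b$. Then $\cG$ is tame.
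\end{lem}

\begin{proof}
Let $(R_u)_{u\in\Z^2}$ be identically distributed nonnegative variables with finite moments, and let each $w(u)$ be a fixed element of $\Z^2$. By the inequalities of Minkowski and Cauchy--Schwarz,
\begin{equation}\label{eq:mink}
\Big\|\sum_uR_u\I{|u|\le3R_{w(u)}}\Big\|_k\le\|R_0\|_{2k}\sum_u\bP(3R_0\ge|u|)^{1/(2k)}<\infty .
\end{equation}
Let $Z_u$ be the total size of the members of $\cF$ which meet the square $u+[0,1]^2$. If $F$ meets this square, then $W(F)\le Y_u:=\sum_vZ_v\I{|v-u|\le3Z_u}$. So the total size of the $G$ such that $F_G$ meets this square is at most $X_u:=bZ_uY_u^b$, which has finite moments by \eqref{eq:mink}. If $G$ meets $[0,1]^2$, then it meets $F_G$ in a square $u+[0,1]^2$ with $|u|\le3\sigma(G)\le3X_u$. The total size of such $G$ is thus at most $\sum_uX_u\I{|u|\le3X_u}$, and we apply \eqref{eq:mink} again.
\end{proof}

The input from percolation is the following lemma, which is proved in Section~\ref{sec:decay}.

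\begin{lem}\label{lem:clusters}
Under condition a) or b) of Theorem~\ref{thm:sub}, the clusters of $G_A(\Pi)$ form a tame family.
\end{lem}

\subsection{Detours and grafting}

A segment which crosses a rooted tree can be pushed over the leaves of the tree. We check that all the crossings can be removed in this way at the same time.

\begin{lem}\label{lem:detour}
Consider a locally finite family of disjoint segments, all horizontal or all vertical, and a locally finite family of disjoint rooted rectilinear trees. Suppose that every root lies on a segment, and that any other point common to a segment and a tree is interior to the segment and to an edge perpendicular to it. Then the segments can be replaced by disjoint rectilinear arcs with the same endpoints, which pass through the same roots and meet the trees nowhere else. The size of a segment increases by at most $b\sum_T\sigma(T)^2$, where the sum is over the trees that it crosses and $b$ is an absolute constant.
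\end{lem}

\begin{proof}
Fix a tree $T$. Let $u_1,\dots,u_m$ be the points where it is crossed, other than the root, in nondecreasing order of distance from the root along $T$. Let $T_i$ be the part of $T$ beyond $u_i$, including $u_i$. Choose small numbers $0<\delta_1<\dots<\delta_m$. The set $T_i+[-\delta_i,\delta_i]^2$ is then bounded by a simple rectilinear polygon, which meets $T$ at a single point, just before $u_i$. The segment through $u_i$ meets this polygon at distance $\delta_i$ on each side of $u_i$. We remove the piece between these two points and replace it by the arc of the polygon which avoids $T$. Call this arc the $i$-th detour.

If the $\delta_i$ are small enough, every point of the $i$-th detour is at $\ell^\infty$-distance exactly $\delta_i$ from $T$. So the detours around $T$ are disjoint. They are also disjoint from the other trees and their detours. The $i$-th detour comes close to a segment only near $u_i$ and near the points $u_j$ beyond $u_i$. For such $j$ we have $\delta_j>\delta_i$, so the detour passes through the gap which was opened at $u_j$. Hence the modified segments are disjoint simple arcs. Finally, each detour has size at most a constant times $\sigma(T)$, and a segment crosses $T$ at most $\sigma(T)$ times.
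\end{proof}

When we use Lemma~\ref{lem:detour}, we take for the $\delta_i$ the order statistics of uniform variables on an interval $(0,\delta(T))$, where $\delta(T)>0$ is small enough and chosen by a translation invariant rule. This preserves stationarity.

\begin{prop}\label{prop:graft}
Let $\cF$ be a tame family of disjoint rectilinear trees, each with a marked horizontal edge. Suppose that $\cF$ is partitioned into groups in a stationary way, and that the unions of the groups form a tame family. Then there is a tame family $\cF'$ of disjoint rectilinear trees, one for each group, such that each of them contains the trees of its group. Only the marked edges are subdivided, each of them once, and every tree of $\cF'$ has a new horizontal edge, which we mark.
\end{prop}

\begin{proof}
Root each $T\in\cF$ at a uniform point of its marked edge. For each group, choose a height uniformly in the unit interval below the lowest point of the group. Draw a vertical \emph{tooth} from the root of each tree of the group down to that height. Then draw a horizontal \emph{spine} through the feet of these teeth, extended at each end by a uniform length in $(0,1)$.

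Give the comb formed by a spine and its teeth a size equal to the sum of their sizes. Lemma~\ref{lem:tame}, applied to the family of all trees and groups, shows that the combs are tame. So the teeth and the spines are tame. Almost surely, they lie on distinct lines, none of which contains a vertex of a tree of $\cF$, apart from the new roots on their own teeth.

First apply Lemma~\ref{lem:detour} to the teeth and the trees of $\cF$. Each tree, together with its modified tooth, forms a rectilinear tree $\tilde T$, which we root at the foot of the tooth. These trees are disjoint. Since the heights, the ends of the spines and the $\delta_i$ have continuous laws, almost surely the spines and the trees $\tilde T$ again satisfy the hypotheses of Lemma~\ref{lem:detour}. We apply the lemma a second time. Each modified spine, together with the trees $\tilde T$ rooted on it, is a rectilinear tree, and these trees are disjoint. They form the family $\cF'$. We mark the edge at the left end of the spine.

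Tameness follows from four applications of Lemma~\ref{lem:tame}. Each time, we take for the tame family the union of all those obtained so far. We associate in turn a modified tooth with the original tooth, $\tilde T$ with $T$, a modified spine with the original spine, and a tree of $\cF'$ with its modified spine. In each case the required bound on the size is either immediate or given by Lemma~\ref{lem:detour}.
\end{proof}

\subsection{The networks: Proofs of Theorems~\ref{thm:sub} and~\ref{thm:exist}}

Let $\cF_0$ be the family of the segments $[x,x+(1,0)]$, $x\in\Pi$. Almost surely they are disjoint, and $\cF_0$ is tame. We also use the usual random dyadic partitions. The partition $\cQ_0$ is a uniformly shifted unit grid, and $\cQ_{n+1}$ is obtained by merging the squares of $\cQ_n$ into a grid of twice the mesh, in one of the four possible ways chosen uniformly. The sequence $(\cQ_n)$ is stationary, and almost surely every bounded set lies in a single square of $\cQ_n$ for all large $n$.

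We shall use the following observation twice. Suppose that a stationary network contains the trees of a tame family which was obtained from $\cF_0$ by Proposition~\ref{prop:graft}, and that the ends of each edge of $G_A(\Pi)$ lie in the same tree. Such a tree $T$ contains at most $\sigma(T)$ points of $\Pi$, and the routes between them have length at most $\sigma(T)$. So, if $Z$ is the total size of the trees which meet $[0,1]^2$, then \eqref{eq:DA} gives
\begin{equation}\label{eq:moments}
a(A)\,\bE[D_A^k]\le\bE[Z^{k+2}]<\infty,\qquad k\ge1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Group the segments of $\cF_0$ according to the clusters of $G_A(\Pi)$. By Lemma~\ref{lem:clusters} and Proposition~\ref{prop:graft}, there is a tame family $\cF$ of disjoint trees, one for each cluster. By \eqref{eq:moments}, it only remains to extend $\cF$ to a network.

Add an independent uniformly shifted unit grid. For each tree, add a vertical segment from a uniform point of its marked edge down to the next horizontal line of the grid. Putting a vertex at each crossing, we obtain a connected, locally finite, stationary plane graph $H$ with finite mean length per unit area. Call \emph{pieces} the trees of $\cF$ and the vertices of $H$ which lie in none of them. The \emph{level} of an edge of $H$ outside the trees is the least $n$ such that the pieces containing its ends lie in a common square of $\cQ_n$. It is almost surely finite.

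Starting from $\cF$, examine the edges level by level, in a uniform order within each square, and keep an edge if it creates no cycle. At a given level, each square contains finitely many edges, and the components built so far in different squares do not interact. So the procedure is well defined and stationary. The result has no cycle, and the ends of each edge of $H$ are connected once this edge has been examined. It is therefore a spanning tree of $H$ which contains $\cF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
The clusters of $G_A(\Pi)$ are finite, but their diameters may have heavy tails, so we graft in infinitely many stages. Let $A_n=A\cap(0,n]$. For $n\ge1$, define a partition $\cP_n$ of $\Pi$ as follows. For each square of $\cQ_n$, the clusters of $G_A(\Pi)$ which lie in this square, if any, are merged into one class. The other clusters of $G_A(\Pi)$ are split into clusters of $G_{A_n}(\Pi)$.

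Then $\cP_n$ refines $\cP_{n+1}$, any two points of $\Pi$ are eventually in the same class, and each edge of $G_{A_n}(\Pi)$ lies within a class of $\cP_n$. Since $\lambda_c(A_n)\ge\lambda_c(A)>1$, Lemma~\ref{lem:clusters} shows that $\cP_n$ is tame. (If $a(A_n)=0$, the clusters of $G_{A_n}(\Pi)$ are single points.)

We construct by induction tame families $\cF_n$ of disjoint trees, with one tree for each class of $\cP_n$. Given $\cF_n$, group its trees according to $\cP_{n+1}$. The unions of the groups are tame, by Lemma~\ref{lem:tame} applied to $\cF_n\cup\cP_{n+1}$. Proposition~\ref{prop:graft} then yields $\cF_{n+1}$.

An edge can only be subdivided at the stage which follows its creation. So the union of all these trees is a stationary countable graph whose edges are segments meeting only at common endpoints. It is connected and has no cycle, hence it is a tree network. By \eqref{eq:moments}, $\int_{A_n}\rho(r)\,r\,dr<\infty$ for every $n$, so that $\rho<\infty$ almost everywhere on $A$.
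\end{proof}

\section{Sets of large area percolate: Proof of Proposition~\ref{prop:area}}\label{sec:area}

The difficulty is that the area may be spread thinly over many scales, as in the truncation question for long-range percolation \cite{SSV}. We show that, in the absence of percolation, small amounts of area make the clusters grow quickly, while large clusters leave little room for area at the next scales. We start with a criterion for percolation.

\begin{lem}\label{lem:criterion}
Let $\mu=1/800000$ and $A\subseteq(0,L]$. Suppose that, with probability at least $1/2$, the cluster $C_A(0;\Pi_\mu)$ contains a point of norm at least $L/4$. Then $\lambda_c(A)\le1/2$.
\end{lem}

\begin{proof}
Stop a path from $0$ at its first point of norm at least $L/4$. By rotation invariance, with probability at least $1/12$, there is a path from $0$ in $B(0,5L/4)$ whose endpoint has norm $s\in[L/4,5L/4]$ and makes an angle at most $\pi/6$ with a given direction. With $100$ independent copies of $\Pi_\mu$, such a \emph{move} fails with probability at most $(11/12)^{100}$. A move towards a target at distance $d\ge3L$ leads to a distance $d'$ which satisfies
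\[
d'^2\le d^2-\sqrt3\,ds+s^2\le d^2-ds,\qquad\text{so that}\qquad d'\le d-L/8 .
\]

Consider the lattice $10L\Z^2$. From any point within distance $3L$ of a vertex, at most $80$ moves lead to within distance $3L$ of a given neighbouring vertex. They only use points within distance $20L$ of the midpoint of the bond. Give each bond its own $8000$ independent Poisson processes of intensity $\mu$ on this disc, $100$ for each move. A point of the plane lies in at most $50$ such discs, so the union of all these processes can be realised as a subset of $\Pi_{1/2}$.

Explore the lattice from the origin by repeatedly trying an untested bond from a reached vertex to an unreached one. Given the past, each attempt succeeds with probability at least $1-80(11/12)^{100}>0.9$. By comparison with bond percolation on $\Z^2$, infinitely many vertices are reached with positive probability. On this event $C_A(0;\Pi_{1/2})$ is infinite.
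\end{proof}

The next lemma uses the curvature of circles to show that neighbourhoods hardly overlap. We say that points are \emph{separated} if their mutual distances are at least $1$.

\begin{lem}\label{lem:overlap}
Let $X$ be a set of $n$ separated points, and let $A'\subseteq[t,\infty)$ with $t\ge n^2$ and $a(A')\le1$. Then $\Leb(\cN_{A'}(X))\ge n\,a(A')/2$, and the part of $\cN_{A'}(X)$ in any disc of radius $b$ has measure at most $nb/t$.
\end{lem}

\begin{proof}
Let $x,y\in X$ be at distance $d\ge1$, and let $r\in A'$. The squared distance from $y$ to a uniform point of the circle of radius $r$ around $x$ is $r^2+d^2-2rd\cos\phi$, where $\phi$ is a uniform angle. The set $\{s^2:s\in A'\}$ has length $a(A')/\pi$. So this point is adjacent to $y$ only if $\cos\phi$ lies in a set of length at most $1/t$. From the density $1/(\pi\sqrt{1-u^2})$ of $\cos\phi$, this has probability at most $t^{-1/2}$. Integrating over $r$, the neighbourhoods of $x$ and $y$ overlap in measure at most $a(A')/n$. The first claim follows by inclusion--exclusion. For the second, note that a circle meets a disc of radius $b$ in length at most $2\pi b$, which is a fraction at most $b/t$ of a circle of radius at least $t$.
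\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:area}]
Suppose that $\lambda_c(A)>1/2$. We bound $a(A)$ by an absolute constant. Write $A_s=A\cap(0,s]$. Let $N_0=2^{13}/\mu$ and $N_k=16^kN_0$. Let $X_k$ be the Poisson process of intensity $\mu(1-2^{-k-1})$, so that $X_{k+1}\setminus X_k$ has intensity $\mu2^{-k-2}$ and all the $X_k$ are contained in $\Pi_\mu$. We say that $s$ is \emph{$k$-good} if $s\ge N_k^2$ and
\[
\bP\big(C_{A_s}(0;X_k\cap B(0,2s))\text{ contains $N_k$ separated points}\big)\ge\tfrac34+2^{-k-3}.
\]
We shall use that a sum of independent indicators with mean $m$ is less than $m/2$ with probability at most $4/m$, and that $1-e^{-u}\ge u/2$ for $0\le u\le1$.

\medskip
\noindent\textsc{A first good scale.}\ Let $K_0=32N_0/\mu$. We may assume that $a(A)>K_0$. Let $s_0$ be the least $s\ge N_0^2$ such that $a(A_s)\ge K_0$; then $a(A_{s_0})\le K_0+\pi N_0^4$. Split the squares of the unit grid into four classes according to the parities of their coordinates. One class carries at least a quarter of the measure of $U=\cN_{A_{s_0}}(\{0\})$. The number of squares of this class which contain a point of $X_0\cap U$ has mean at least $\mu K_0/16=2N_0$. So it is at least $N_0$ with probability at least $7/8$, and $s_0$ is $0$-good.

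\medskip
\noindent\textsc{The scales above a good one carry little area.}\ If $s$ is $k$-good, then
\begin{equation}\label{eq:dyadic}
a(A\cap(L/2,L])\le4^{-k},\qquad L\ge2s .
\end{equation}
Indeed, suppose that $A\cap(L/2,L]$ has a subset $A'$ of area $4^{-k}$. On the event in the definition of a good scale, Lemma~\ref{lem:overlap} shows that the $A'$-neighbourhood of the $N_k$ points has measure at least $4^kN_0/2$. So it contains a point of $X_{k+1}\setminus X_k$ with conditional probability at least $1-e^{-\mu N_0/8}\ge2/3$. With probability at least $1/2$, the cluster $C_{A_L}(0;\Pi_\mu)$ thus has an edge longer than $L/2$, hence a point of norm at least $L/4$. By Lemma~\ref{lem:criterion}, $\lambda_c(A)\le\lambda_c(A_L)\le1/2$, a contradiction.

\medskip
\noindent\textsc{From one good scale to the next.}\ Let $s$ be $k$-good and $t=256N_ks$. Suppose that $a(A\cap(t,\infty))>2^{-k}$, and choose $s'$ such that $A'=A\cap(t,s']$ has area $2^{-k}$. We claim that $s'$ is $(k+1)$-good. Clearly $s'\ge t\ge N_{k+1}^2$.

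Condition on $X_k\cap B(0,2s)$, and suppose that it yields $N_k$ separated points. Let $U$ be their $A'$-neighbourhood. Tile the plane by squares of side $5s$. By Lemma~\ref{lem:overlap}, $\Leb(U)\ge8^kN_0/2$ and $\Leb(U\cap Q)\le1$ for every square $Q$. Keep one parity class of squares which carries at least a quarter of $\Leb(U)$. In each of these squares $Q$, choose a point $z$ of $(X_{k+1}\setminus X_k)\cap U\cap Q$, if there is one. Call $Q$ \emph{successful} if $z$ exists and $C_{A_s}(z;X_k\cap B(z,2s))$ contains $N_k$ separated points.

The discs $B(z,2s)$ are at distance at least $s$ from each other and from $B(0,2s)$, and they lie in $B(0,2s')$. So the squares are successful independently, each with probability at least $\mu2^{-k-2}\Leb(U\cap Q)/4$. The mean number of successful squares is at least $\mu4^kN_0/128=64\cdot4^k$. There are thus at least $16$ of them, except with probability at most $2^{-k-4}$. They provide $16N_k=N_{k+1}$ separated points in $C_{A_{s'}}(0;X_{k+1}\cap B(0,2s'))$, which proves the claim.

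\medskip
\noindent\textsc{Conclusion.}\ Starting from $s_0$, we obtain $k$-good scales $s_k$ and numbers $t_k=256N_ks_k$. Either the construction goes on forever and $s_k\to\infty$, or it stops because $a(A\cap(t_k,\infty))\le2^{-k}$. In both cases, covering each $(s_k,t_k]$ by dyadic intervals and using \eqref{eq:dyadic},
\[
a(A)\le K:=K_0+\pi N_0^4+\sum_{k\ge0}\Big(4^{-k}\big\lceil\log_2(256N_k)\big\rceil+2^{-k}\Big)<\infty .\qedhere
\]
\end{proof}

\section{Tails of subcritical clusters: Proof of Lemma~\ref{lem:clusters}}\label{sec:decay}

Let $R=\sup\{|y|:y\in C(0;\Pi)\}$. By the Mecke formula, the probability that some point of $\Pi\cap[0,1]^2$ lies in a cluster of diameter larger than $2n$ is at most $\bP(R>n)$. The number of these points is a Poisson variable. So it suffices to show that all the moments of $R$ are finite.

\medskip
\noindent\textbf{Condition b).}\ Summing over the self-avoiding paths from $0$, and using the inequality $(r_1+\dots+r_n)^k\le n^{k-1}(r_1^k+\dots+r_n^k)$, we get
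\[
\bE[R^k]\le\sum_{n\ge1}n^k\,a(A)^{n-1}\int_Ar^k\,2\pi r\,dr<\infty .
\]

\noindent\textbf{Condition a).}\ Here $R$ has an exponential tail. This is the sharpness of the phase transition. Since $A$ is an arbitrary Borel subset of some interval $(0,M]$, we include the proof, which follows Duminil-Copin and Tassion \cite{DT}. Let $q_\lambda(n)$ be the probability that $C(0;\Pi_\lambda)$ is not contained in $B(0,n)$. For a bounded Borel set $S\ni0$, define
\[
\varphi_\lambda(S):=\lambda\,\bE\Leb\big(\cN(C(0;\Pi_\lambda\cap S))\setminus S\big),
\]
which is nondecreasing in $\lambda$.

We first show that $\varphi_1(S)<1$ for some $S$. Suppose not, and let $\lambda\ge1$. Let $Y$ be the set of points of $\Pi_\lambda\cap B(0,n+M)$ which lie outside $B(0,n)$ or are joined to such a point, and let $S=B(0,n)\setminus\cN(Y)$. Given $Y$, the process $\Pi_\lambda\cap S$ is Poisson. The cluster of $0$ is contained in $B(0,n)$ if and only if $0\in S$. In that case, adding any point of $\cN(C(0;\Pi_\lambda\cap S))\setminus S$ joins $0$ to the outside of $B(0,n)$. The Margulis--Russo formula yields
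\[
\frac{d}{d\lambda}q_\lambda(n)\ge\frac1\lambda\,\bE\big[\I{0\in S}\varphi_\lambda(S)\big]\ge\frac{1-q_\lambda(n)}\lambda .
\]
Hence $q_\lambda(n)\ge1-1/\lambda$ for all $n$ and all $\lambda>1$, which contradicts $\lambda_c(A)>1$.

Now fix $S$ with $\varphi_1(S)<1$, and $L$ such that $S\subseteq B(0,L-M)$. Let $C=C(0;\Pi\cap S)$ and $n>L$. On a self-avoiding path from $0$ to the outside of $B(0,n)$, consider the last point $z$ which lies in $\cN(C)$. It is not the endpoint, since $|z|\le L$. It does not lie in $S$, for otherwise it would belong to $C$ and its successor would lie in $\cN(C)$. The rest of the path avoids $\cN(C)$ and reaches distance more than $n-L$ from $z$. Conditioning on $C$ and applying the Mecke formula to $z$, we obtain
\[
q_1(n)\le\varphi_1(S)\,q_1(n-L).
\]
So $\bP(R>n)=q_1(n)$ decays exponentially, which completes the proof.\qed

\end{document}
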